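# The Miner's Dilemma with Many Pools: Stalemate or Collapse?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mining pool can profit by sending miners into rival pools, where they collect pay but withhold blocks. Eyal's game-theoretic model of this attack is well understood for two pools. Wang and Chen conjectured that, for any number of pools, it has a unique pure Nash equilibrium and a pure price of anarchy in $(1,2]$. We prove the existence and price-of-anarchy assertions for any number of pools of arbitrary sizes. In every pure equilibrium, at most half of the pooled mining power is spent on infiltration, and this is sharp for every number of pools. Both results allow a fraction of the infiltrators to betray their employers. We prove uniqueness when each pool's share of the mining power is below an absolute constant. Uniqueness for larger pools remains open.

## 1 Introduction

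In 2014, the Bitcoin mining pool Eligius announced that it had lost 300 BTC to a block withholding attack (see Doger and Ulukus, 2026). The attack is simple. A miner submits the partial proofs of work for which the pool pays her, and discards the full solutions for which the pool would be paid.

Eyal (2015) showed that entire pools have an incentive to do this to one another. An infiltrator earns a share of the victim's revenue, and the withheld blocks lower the mining difficulty for the attacker's remaining miners. Universal honesty is therefore never an equilibrium. Since withheld work does not secure the blockchain, it matters how far the attacks escalate. Do the pools reach a *stalemate* with bounded losses, or can effective mining power *collapse*?

For two pools, Wang and Chen (2021) proved that the equilibrium is unique and wastes at most half of the mining power. Based on simulations with three pools, they conjectured the same for any number. The general game is harder because each pool divides its infiltrators among many victims, and captured revenue can be captured again along chains and cycles.

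Our contributions are as follows:

1. **Existence.** A pure Nash equilibrium always exists, and the first-order conditions characterize the equilibria exactly (Theorem 1).
2. **Efficiency.** Every pure equilibrium spends at most half of the pooled power on infiltration. This proves the conjectured price of anarchy (Theorem 2).
3. **Uniqueness for small pools.** The equilibrium is unique whenever no pool exceeds an absolute constant share of the mining power (Theorem 3). This settles only part of the uniqueness assertion.

## 2 Related Work

Block withholding was described by Rosenfeld (2011), and Luu et al. (2015) studied its profitability. Eyal (2015) introduced the game among pools and analyzed two pools and identical pools. For two pools, Alkalay-Houlihan and Shah (2019) proved existence and bounded the pure price of anarchy by 3. Wang and Chen (2021) introduced betrayal, proved uniqueness, and obtained the two-pool case of Theorem 2. Their proofs analyze explicit polynomials in the two infiltration rates. Zhao (2020) studied unequal pools through a combinatorial-topology formulation and reported nonexistence for three distinct sizes. Theorem 1 shows that this obstruction does not apply to Nash equilibria under Eyal's payoffs. Other work changes the attack (Kwon et al., 2017) or the reward rule (Chen et al., 2022).

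Our existence proof uses the variational inequality formulation of equilibrium (Hartman and Stampacchia, 1966). Our uniqueness proof verifies a local form of diagonal strict concavity (Rosen, 1965) and then counts fixed-point indices, as Kolstad and Mathiesen (1987) did for Cournot games. The new ingredients are estimates on the attack network that do not depend on the number of pools.

## 3 Modeling Block Withholding among Many Pools

**Pools and infiltration.** There are $n\ge2$ pools with mining powers $m_i>0$ and total $M=\sum_i m_i\le 1$. Solo miners hold the remaining power $t=1-M$. Pool $i$ chooses amounts $x_{ij}\ge0$ to send to the other pools, subject to $x_{ii}=0$ and $\sum_jx_{ij}\le m_i$. Write

$$h_i=m_i-\sum_jx_{ij},\qquad y_i=\sum_jx_{ji},\qquad D_i=m_i+y_i,\qquad X=\sum_{i,j}x_{ij}.$$

The *targets* of $i$ are $T_i=\{j:x_{ij}>0\}$. Pool $i$ is an *attacker* if $T_i\neq\emptyset$ and is *passive* otherwise.

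**Revenue.** A fraction $p\in[0,1)$ of the infiltrators betray their employers and submit full solutions. The effective powers of pool $i$ and of the system are

$$e_i=h_i+py_i,\qquad E=t+\sum_ie_i=1-(1-p)X.$$

Each pool divides its mining and infiltration revenue among all its registered miners. Its utility $u_i$ is its revenue per unit of power, determined by

$$D_iu_i=\frac{e_i}{E}+\sum_jx_{ij}u_j. \tag{1}$$

If $E=0$, all utilities are zero. For $p=0$ this is Eyal's game, and for $n=2$ it is the game of Wang and Chen.

**Definition 1.** A profile $x$ is a pure Nash equilibrium (PNE) if no pool $i$ can increase $u_i$ by changing its row $x_i$. The pure price of anarchy (PPoA) is the supremum of $1/E$ over all PNEs.

### 3.1 Dilution and First-Order Conditions

Let $D=\operatorname{diag}(D_i)$ and $A=D-x$. The column sums of $A$ are $m_j>0$. Hence $A$ and its principal submatrices have nonnegative inverses, given by convergent Neumann series. Put $G=A^{-1}$, so that $m^\top G=\mathbf 1^\top$, and define

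$$\sigma=Gy,\qquad \rho=Gh.$$

Since $A\mathbf 1=h+y$, we have $\sigma_i+\rho_i=1$. We call $\sigma_i$ the *dilution* of pool $i$, and write $o_i=\sigma_i/\rho_i$ when $\rho_i>0$. For $E>0$, equation (1) gives $u_i=(\rho_i+p\sigma_i)/E$.

Set $a_{ij}=G_{ij}/G_{ii}$ and $b_{ij}=1-a_{ij}$. Here $a_{ij}$ is the probability that a coin paid into pool $j$ passes through pool $i$. We have $b_{ii}=0$, and $GA=I$ gives

$$D_jb_{ij}=m_j+\sum_kx_{kj}b_{ik}\quad(j\ne i),\qquad \frac1{G_{ii}}=m_i+\sum_kx_{ki}b_{ik}. \tag{2}$$

Thus $0<b_{ij}\le1$ for $j\neq i$. Moreover, $b_{ij}<1$ if $j\in T_i$, and $b_{ij}=1$ for all $j\ne i$ if $i$ is passive. Finally, let $\theta_i=u_i/G_{ii}$. From $u=Ge/E$,

$$1-\theta_i=\frac{t+\sum_kb_{ik}e_k}{E}. \tag{3}$$

Differentiating $A\sigma=y$ gives $\partial\sigma_i/\partial x_{ij}=G_{ii}\sigma_j+G_{ij}\rho_j$. Therefore

$$\frac{\partial u_i}{\partial x_{ij}}=\frac{(1-p)G_{ii}}{E}F_{ij},\qquad F_{ij}:=b_{ij}\rho_j-1+\theta_i. \tag{4}$$

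**Definition 2.** A profile with $E>0$ is *admissible* if there are numbers $\beta_i\ge1-\theta_i$ such that

$$b_{ij}\rho_j\le\beta_i\quad\text{for all }j\ne i,\qquad\text{with equality for }j\in T_i. \tag{5}$$

It is *stationary* if these numbers can be chosen with $\beta_i=1-\theta_i$ whenever $h_i>0$.

**Remark 1.** By (4), stationarity is the Karush–Kuhn–Tucker condition for all pools. A profile with $E=0$ is not a PNE, since any pool gains by recalling its infiltrators. Hence every PNE is stationary.

## 4 Competition among Pools of Arbitrary Sizes

We first show that the game always has a stable outcome.

**Theorem 1.** For every $n\ge2$, all pool sizes, and every $p\in[0,1)$, the game has a pure Nash equilibrium. A profile is a pure Nash equilibrium if and only if it is stationary.

The main difficulty is to exclude large deviations. At a stationary profile, we show that each attacker retains a certain reserve of honest power. This reserve lets us rewrite the no-deviation condition as the nonnegativity of a convex function. The proof, in Appendix C, relies on the next two results.

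### 4.1 Equilibrium Properties

At the level of a single pool, the first-order conditions restrict both who attacks and who is attacked. Write $\nu_i=e_i/E$ and $s_i=\min_{k\ne i}\sigma_k$.

**Proposition 1 (Individual attackers).** At an admissible profile, every attacker $i$ satisfies the following:

1. It attacks a pool of dilution $s_i$, and $a_{ik}\le s_i$ for all $k\ne i$.
2. Every $j\in T_i$ has $\rho_j\ge b_{ij}\rho_j=\beta_i\ge(1-s_i)^2>0$.
3. The effective shares obey
$$\sum_{j\in T_i}\frac{\nu_j}{\rho_j}+\frac{1-\nu_i-\sum_{j\in T_i}\nu_j}{1-s_i}\le1. \tag{6}$$
In particular, $\nu_i\ge s_i$ and $e_i\ge\sum_{j\in T_i}e_jo_j$.

The shares $\nu_i$ sum to at most one. Many pools can therefore attack at once only if some pool is barely diluted, and part 2 then limits the damage done by every other pool. The proof is in Appendix A. At the level of the system, this effect yields our main bound.

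**Theorem 2 (Total infiltration).** Every admissible profile, and hence every pure Nash equilibrium, satisfies $X\le M/2$.

The profile $x=0$ is not stationary, because there $F_{ij}=m_i>0$. Theorems 1 and 2 therefore give

$$1<\mathrm{PPoA}\le\frac{2}{2-(1-p)M}\le\frac2{1+p}\le2. \tag{7}$$

This is the range conjectured by Wang and Chen. The proof of Theorem 2 is in Appendix B, and Section 6 shows that the bound is sharp.

## 5 Competition among Small Pools

When no pool is large, the game has a single prediction.

**Theorem 3.** There is an absolute constant $\varepsilon_0>0$ such that, for all $n\ge2$ and $p\in[0,1)$, the pure Nash equilibrium is unique whenever $\max_im_i\le\varepsilon_0$.

The pools may jointly hold all the mining power, and the ratios between their sizes are unrestricted. The proof, in Appendix D, shows that at an equilibrium the quadratic form of the negative Jacobian of $F$ is a sum of squares, up to a relative error $O(\sqrt{\max_i m_i})$, in all relevant directions. We do not compute $\varepsilon_0$.

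## 6 Examples

By Theorem 1, an equilibrium can be verified by checking stationarity.

**Q1: Is the bound $2/(1+p)$ attained?** Take $m_i=1/n$ and $x_{ij}=1/(n^2(n-1))$ for $i\ne j$. Then $X=1/n$, and $\sum_im_i\sigma_i=X$ gives $\sigma_i=1/n$. All off-diagonal $b_{ij}$ have a common value $b$, so (3) gives $1-\theta_i=b(n-1)/n=b\rho_j$. This profile, which is Eyal's symmetric equilibrium when $p=0$, is thus a PNE for every $p$. For $n=2$ it has $1/E=2/(1+p)$, as in Wang and Chen (2021).

**Q2: Can the constant 2 be improved for some $n\geq 3$?** No. The one-sided equilibrium of Alkalay-Houlihan and Shah extends to any $n$. Take $p=t=0$ and $m_1=1-\varepsilon$ with $0<\varepsilon\le1/5$. Let the other pools be passive, and put $x_{1j}=m_j(1-\varepsilon)/(2\varepsilon)$. For $j\ne1$,

$$E=\frac{1+\varepsilon}2,\qquad b_{1j}=\rho_j=\frac{2\varepsilon}{1+\varepsilon},\qquad 1-\theta_1=\rho_j^2,\qquad \sigma_1=\frac{\sigma_j}2 .$$

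Hence $F_{1j}=0$. Also $\theta_j=m_j/E\le 2\varepsilon/(1+\varepsilon)\le\sigma_1$, so $F_{jk}=\theta_j-\sigma_k\le0$ for $k\neq j$. The profile is a PNE, with $X\to1/2$ and $1/E\to2$ as $\varepsilon\to0$.

## 7 Conclusion

Block withholding among any number of pools admits a pure equilibrium, and no pure equilibrium wastes more than half of the pooled power. The worst case with many pools is thus the same as with two. The remaining part of Wang and Chen's conjecture is uniqueness for three or more pools when some pool exceeds the threshold in Theorem 3.

## References

- C. Alkalay-Houlihan and N. Shah. The pure price of anarchy of pool block withholding attacks in Bitcoin mining. *AAAI*, 2019.
- Z. Chen, B. Li, X. Shan, X. Sun, and J. Zhang. Discouraging pool block withholding attacks in Bitcoin. 2022. arXiv:2008.06923.
- M. Doger and S. Ulukus. All-out attack: Optimal block withholding under pay-per-share scheme. 2026. arXiv:2607.01209.
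- I. Eyal. The miner's dilemma. *IEEE Symposium on Security and Privacy*, 2015.
- A. Granas and J. Dugundji. *Fixed Point Theory*. Springer, 2003.
- P. Hartman and G. Stampacchia. On some non-linear elliptic differential-functional equations. *Acta Mathematica*, 1966.
- C. Kolstad and L. Mathiesen. Necessary and sufficient conditions for uniqueness of a Cournot equilibrium. *Review of Economic Studies*, 1987.
- Y. Kwon, D. Kim, Y. Son, E. Vasserman, and Y. Kim. Be selfish and avoid dilemmas: Fork after withholding (FAW) attacks on Bitcoin. *CCS*, 2017.
- L. Luu, R. Saha, I. Parameshwaran, P. Saxena, and A. Hobor. On power splitting games in distributed computation: The case of Bitcoin pooled mining. *CSF*, 2015.
- J. B. Rosen. Existence and uniqueness of equilibrium points for concave n-person games. *Econometrica*, 1965.
- M. Rosenfeld. Analysis of Bitcoin pooled mining reward systems. 2011. arXiv:1112.4980.
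- Q. Wang and Y. Chen. The tight bound for pure price of anarchy in an extended miner's dilemma game. *AAMAS*, 2021. Full version: arXiv:2101.11855.
- D. Zhao. Toward equilibria and solvability of blockchain pooling strategies: A topological approach. 2020. arXiv:2005.01916.

## Appendix A. Proof of Proposition 1

The equations $A\sigma=y$ and $A\rho=h$ give three identities used throughout:

$$m_j\sigma_j=\rho_jy_j+\sum_kx_{jk}\sigma_k, \tag{8}$$

$$h_j\sigma_j=\rho_jy_j+\sum_kx_{jk}(\sigma_k-\sigma_j), \tag{9}$$

$$D_j\rho_j=h_j+\sum_kx_{jk}\rho_k. \tag{10}$$

By (8), $x_{jk}>0$ implies $\sigma_k>0$ and then $\sigma_j>0$. By (2) and (10),

$$\rho_j\le m_j/D_j\le b_{ij}\qquad(j\ne i). \tag{11}$$

**Proof.** Let $j\ne i$ minimize $b_{ij}$. Since $i$ is an attacker, $b_{ij}<1$. If $x_{ij}=0$, then (2) gives $D_jb_{ij}\ge m_j+y_jb_{ij}$, which forces $b_{ij}\ge1$. So $j\in T_i$. For any $k\ne i$, (5) yields

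$$b_{ik}\rho_k\le\beta_i=b_{ij}\rho_j\le b_{ik}\rho_j.$$

Hence $\rho_j=1-s_i$. By (11), $b_{ik}\ge b_{ij}\ge1-s_i$. This proves part 1, and also part 2 except for the claim $s_i<1$.

Suppose $s_i=1$. Every $k\ne i$ then has $\rho_k=0$, so $h_k=0$ and $k$ is an attacker. If $\rho_i>0$, part 1 says that $k$ attacks $i$, and (10) gives $\rho_k>0$, a contradiction. If $\rho_i=0$, every pool $k$ is an attacker with $\beta_k=0$. Then (3) forces $\nu_k=1$ for every $k$, which is impossible since $n\ge2$.

For part 3, divide the inequality $\beta_i\ge t/E+\sum_{k\neq i}\nu_kb_{ik}$ by $\beta_i$. For targets $k$ we have $b_{ik}/\beta_i=1/\rho_k$. All remaining coefficients, including that of $t/E$, are at least $b_{ij}/\beta_i=1/(1-s_i)$. This proves (6). Replacing each $\rho_j$ in (6) by $1-s_i$ gives $\nu_i\ge s_i$. Replacing the last denominator by 1 instead gives $e_i\ge\sum_{j\in T_i}e_jo_j$. ∎

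## Appendix B. Proof of Theorem 2

For each attack $x_{jk}>0$, define

$$\varphi_{jk}=\frac1{\sigma_k}+\frac{\sigma_k}{\sigma_j}-3=\frac{1-\sigma_j-\sigma_k}{\sigma_k}+\frac{(\sigma_j-\sigma_k)^2}{\sigma_j\sigma_k}. \tag{12}$$

Dividing (8) by $\sigma_j$ and summing over the pools with $\sigma_j>0$ gives

$$M-2X\ge\sum_{j,k}x_{jk}\varphi_{jk}. \tag{13}$$

For a passive pool $k$, (8) also gives

$$m_ko_k=y_k,\qquad e_ko_k=y_k(1+po_k). \tag{14}$$

**Lemma 1.** At an admissible profile, let $j$ be an attacker with $y_j=0$. If all its targets of dilution above $1/2$ are passive, then $\sum_kx_{jk}\varphi_{jk}\ge0$.

**Proof.** By (8), the sum equals $h_j+\sum_kx_{jk}(1/\sigma_k-2)$, which is at least $h_j-\sum_{k:\sigma_k>1/2}x_{jk}$. Since $h_j=e_j$, this is nonnegative by Proposition 1(3) and (14). ∎

**Proof of Theorem 2.** If no attacker is attacked, Lemma 1 and (13) suffice. Three cases remain.

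**Case 1: there are at least three attackers.** Let $\star$ be a pool of minimum dilution $s$. Each attacker has $\nu_i\ge s$, so $s\le1/3$. Put $\kappa=(1-s)^2-1/2$. Proposition 1(2) gives

$$\sigma_k\le\tfrac12-\kappa\qquad\text{if }k\in T_j\text{ and }j\ne\star. \tag{15}$$

Suppose an attacker $j$ is attacked by $l$. In inequality (6) for $l$, keep only the contributions of $j$ and of a third attacker. This gives $s/\rho_j+s/(1-s)\le1$, which rearranges to

$$\sigma_j\le\frac12+\frac{\kappa}{1-2s}\qquad\text{for every attacked attacker }j. \tag{16}$$

By the AM–GM inequality, every attack by $\star$ has $\varphi_{\star k}\ge2/\sqrt s-3>0$.

First suppose $\kappa\le0$. If $j\ne\star$ is an attacked attacker, then (15) and (16) give $\sigma_j+\sigma_k\le1$ for $k\in T_j$, so $\varphi_{jk}\ge0$. By (16), every target of dilution above $1/2$ is passive, so Lemma 1 covers the unattacked attackers. The sum in (13) is therefore nonnegative.

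Now suppose $\kappa>0$. Then $s<0.3$, so every attack by $\star$ has $\varphi_{\star k}>1/2$. Consider a pool $j$ with some $\varphi_{jk}<0$. Then $j\ne\star$, and by (12) and (15), $\sigma_j>1/2$ while all targets of $j$ have dilution below $1/2$. Only $\star$ can attack $j$, again by (15). Thus (9) gives

$$x_{\star j}=y_j\ge\sum_{k\in T_j}x_{jk}\frac{\sigma_j-\sigma_k}{\rho_j}>0, \tag{17}$$

where every summand is positive. In particular, (16) applies to $j$, and for $k\in T_j$,

$$\sigma_j-\tfrac12\le3\kappa\le3\left(\tfrac12-\sigma_k\right).$$

It follows that $\sigma_j+\sigma_k-1\le(\sigma_j-\sigma_k)/2$. Whenever $\varphi_{jk}<0$ we also have $\sigma_k>\rho_j$, so

$$-\varphi_{jk}\le\frac{\sigma_j+\sigma_k-1}{\sigma_k}\le\frac{\sigma_j-\sigma_k}{2\rho_j}.$$

By (17), the negative terms in row $j$ of (13) have total magnitude at most $x_{\star j}/2$. They are offset by the term $x_{\star j}\varphi_{\star j}$. Different rows use different terms, so the sum in (13) is nonnegative.

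**Case 2: there are exactly two attackers, and exactly one attacks the other.** Label them so that $x_{12}>0=x_{21}$. Since $y_1=0$, (10) and Proposition 1(2) give $\rho_1\ge\beta_1$. Also $b_{21}=1$, so $\rho_1\le\beta_2$.

We claim that $T_2\subseteq T_1$. If $k\in T_2\setminus T_1$, then (2) gives $b_{2k}=m_k/D_k<b_{1k}$. Hence $\beta_2=b_{2k}\rho_k<b_{1k}\rho_k\le\beta_1$, a contradiction.

Every $k\in T_2$ has $\rho_k\ge\beta_2\ge\rho_1$. So $s_1$ is the minimum dilution over all pools, and $2s_1\le\nu_1+\nu_2\le1$. Proposition 1(2) now gives $\rho_2\ge1/4\ge\rho_k\sigma_k$. Thus $\rho_k/\rho_2-1\le1/o_k$ for $k\in T_2$. By (9) and (14),

$$h_2o_2=y_2-\sum_{k\in T_2}x_{2k}\left(\frac{\rho_k}{\rho_2}-1\right)\ge y_2-\sum_{k\ge3}m_k.$$

Pool 1 attacks every attacked pool, so Proposition 1(3) yields

$$h_1=e_1\ge h_2o_2+\sum_{k\ge3}y_k\ge X-\sum_{k\ge3}m_k.$$

Therefore $M-X=\sum_kh_k\ge X$.

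**Case 3: there are exactly two attackers, and they attack each other.** Label them so that $\sigma_1\le\sigma_2$, and put $Q_i=\sum_{k\ge3}x_{ik}(1+po_k)$. By Proposition 1(3) and (14),

$$e_1\ge e_2o_2+Q_1,\qquad e_2\ge e_1o_1+Q_2.$$

Both $e_1$ and $e_2$ are positive, since $\nu_i\ge s_i>0$. Hence $o_1o_2\le1$, which means $\delta:=1-\sigma_1-\sigma_2\ge0$. Multiplying the two inequalities by $\rho_2$ and $\rho_1$ respectively and adding gives

$$\delta(e_1+e_2)\ge\rho_2Q_1+\rho_1Q_2.$$

Set

$$L=\rho_1+p\sigma_2,\qquad \omega=1-\frac\delta L=\frac{(1+p)\sigma_2}L,\qquad \mu_1=\frac{\rho_2}L,\qquad\mu_2=\frac{\rho_1}L.$$

Then $0<\omega\le1$, $L\le(1+p)\rho_1$, and

$$\sum_je_j\ge\omega(e_1+e_2)+\mu_1Q_1+\mu_2Q_2+\sum_{k\ge3:\,y_k>0}e_k.$$

By (9), $e_j=y_j(1/o_j+p)+\sum_kx_{jk}(\sigma_k/\sigma_j-1)$ for each pool on the right. Substituting turns the right side into $\sum_{j,k}c_{jk}x_{jk}$. Since $\sum_je_j=M-(1-p)X$, it suffices to show that $c_{jk}\ge1+p$ for every attack.

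For the mutual attacks, $\sigma_1\le\sigma_2$ and $\sigma_1\le\rho_1$ give

$$c_{12}=\omega\left(\frac{\rho_2}{\sigma_2}+p+\frac{\sigma_2-\sigma_1}{\sigma_1}\right)\ge\omega\left(\frac{\rho_1}{\sigma_2}+p\right)=1+p,$$

$$c_{21}=\omega\left(\frac{\rho_1}{\sigma_1}+p-\frac{\sigma_2-\sigma_1}{\sigma_2}\right)\ge\omega\left(\frac{\rho_1}{\sigma_2}+p\right)=1+p.$$

For a passive target $k$,

$$c_{jk}-p=\frac{\rho_k}{\sigma_k}+\omega\left(\frac{\sigma_k}{\sigma_j}-1\right)+\mu_j(1+po_k). \tag{18}$$

We check that (18) is at least 1.

- *Suppose $j=2$.* The middle term is at least $-\rho_k$, so (18) is at least $\rho_k^2/\sigma_k+(1+po_k)/(1+p)$. If $\sigma_k\ge1/2$, the second summand is at least 1. Otherwise both summands are at least $1/2$.

- *Suppose $j=1$ and $\sigma_k\le1/2$.* Since $\sigma_1\le1/2$, the middle term is at least $2\sigma_k-1$. So (18) is at least $1/\sigma_k+2\sigma_k-2\ge1$.

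- *Suppose $j=1$ and $\sigma_k>1/2$.* Put $z=\sigma_k/\sigma_1-1>0$. The last two terms of (18) sum to at least $(\sigma_2z+\rho_2)/\rho_1$. This is at least 1 if $z\ge1$. If $z<1$, then $\rho_2\ge\sigma_1$ shows that it is at least
$$z+o_1=\sigma_k+\frac{\sigma_k}{o_1}+o_1-1\ge\sigma_k+2\sqrt{\sigma_k}-1\ge3\sigma_k-1.$$
So (18) is at least $1/\sigma_k+3\sigma_k-2\ge2\sqrt3-2>1$. ∎

## Appendix C. Proof of Theorem 1

Let $\star$ again be a pool of minimum dilution. At an admissible profile $\rho_\star>0$, either by Proposition 1(2) or because $x=0$.

**Lemma 2 (Honest reserves).** At an admissible profile, every pool $k$ satisfies

$$(\rho_\star+p\sigma_\star)h_k\ge p\sum_lx_{kl}(\rho_\star-\rho_l).$$

**Proof.** The claim is trivial for passive pools and follows from (9) for $k=\star$. Let $k\ne\star$ be an attacker. Multiply $e_k\ge\sum_{l\in T_k}e_lo_l$ by $\rho_k$, use $e_l\ge h_l+px_{kl}$, and eliminate $\rho_ky_k$ with (9). This gives

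$$(\rho_k+p\sigma_k)h_k\ge\sum_{l\in T_k}\left[\rho_kh_lo_l+px_{kl}\left(\frac{\rho_k}{\rho_l}-\rho_l\right)\right]. \tag{19}$$

The left side is at most $(\rho_\star+p\sigma_\star)h_k$. It suffices to show that the $l$-th bracket is at least $px_{kl}(\rho_\star-\rho_l)$. This holds whenever $\rho_k\ge\rho_\star\rho_l$, so we may assume $\rho_k<\rho_\star^2$.

By Proposition 1(2), every $l\in T_k$ has $\rho_l\ge\rho_\star^2>\rho_k$, and only $\star$ can attack $k$. By (9),

$$\rho_kx_{\star k}=\rho_ky_k\ge\sum_{l\in T_k}x_{kl}(\rho_l-\rho_k)>0. \tag{20}$$

Equation (10) gives $D_k\rho_k\ge m_k\rho_\star^2$, so $b_{\star k}=m_k/D_k\le\rho_k/\rho_\star^2$. For $l\ne\star$, Proposition 1(2) applied to $\star$ now yields

$$\rho_l^2\le b_{\star k}\rho_k\le\rho_k^2/\rho_\star^2.$$

This handles every bracket with $l\ne\star$.

For $l=\star$ we must show that the bracket is nonnegative. By (9), $h_\star o_\star\ge x_{k\star}+x_{\star k}(\rho_\star-\rho_k)/\rho_\star$. Combining this with (20),

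$$\rho_kh_\star o_\star\ge x_{k\star}\left(\rho_k+\frac{(\rho_\star-\rho_k)^2}{\rho_\star}\right)\ge x_{k\star}(\rho_\star-\rho_k)\ge px_{k\star}\left(\rho_\star-\frac{\rho_k}{\rho_\star}\right).\qquad\blacksquare$$

**Lemma 3.** Every stationary profile is a PNE.

**Proof.** Let pool $i$ deviate from $x_i$ to $x_i'$. Put $\xi=x_i'-x_i$ and $S=\sum_j\xi_j\le h_i$. Primes denote values after the deviation. We have $E'=E-(1-p)S$, and $u_i'E'=p+(1-p)\rho_i'$ when $E'>0$. A deviation with $E'=0$ earns nothing. It therefore suffices to prove

$$\rho_i'\le\rho_i-u_iS. \tag{21}$$

From $\rho_i/G_{ii}=\sum_ka_{ik}h_k$ and (2), every profile satisfies

$$m_i\rho_i+\sum_{k\ne i}b_{ik}(h_k+\rho_ix_{ki})=\sum_kh_k. \tag{22}$$

Put $w_k=h_k+\rho_ix_{ki}$, $W=\sum_{k\ne i}b_{ik}w_k$, and $g=1-m_iu_i$. The deviation leaves $h_k$ and $x_{ki}$ unchanged for $k\neq i$, and lowers the right side of (22) by $S$. For fixed $b_{ik}'$, the left side is strictly increasing in $\rho_i'$. Hence (21) is equivalent to

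$$\Psi(x_i'):=\sum_{k\ne i}b_{ik}'(w_k-Su_ix_{ki})-W+gS\ge0. \tag{23}$$

Let $r=u_\star/\rho_\star=(1+po_\star)/E$. We need three inequalities.

1. *$u_ix_{ki}\le rw_k$ for $k\ne i$.* This rearranges to $px_{ki}(\rho_\star-\rho_i)\le(\rho_\star+p\sigma_\star)h_k$, which follows from Lemma 2.

2. *$rW\le g$.* By (22) and $m^\top G=\mathbf1^\top$, we have $W=\sum_{l\ne i}m_l\rho_l$ and $\sum_lm_lu_l\le1$. Also $u_l\ge r\rho_l$, because $\rho_l\le\rho_\star$.

3. *$rh_i\le1$.* Summing (9) gives $\sum_jh_j\sigma_j=\sum_{j,k}x_{jk}\rho_j\le\rho_\star X$. So $h_io_\star\le X$, and $h_i(1+po_\star)\le h_i+pX\le E$.

By the third inequality, the affine function $K=1-rS$ is nonnegative on pool $i$'s strategy set. It equals 1 at $x_i$, so it is positive on a dense convex subset containing $x_i$. On that subset,

$$\frac\Psi K=\sum_{k\ne i}\left[\frac{u_ix_{ki}}r\,b_{ik}'+\left(w_k-\frac{u_ix_{ki}}r\right)\frac{b_{ik}'}K\right]+\frac{g/r-W}K-\frac gr. \tag{24}$$

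Iterating (2) expresses $b_{ik}'$ as a convergent sum of nonnegative constants times products of factors $1/D_l'$. The constants do not depend on $x_i'$, because $b_{ii}'=0$. Each $D_l'$ is positive and affine in $x_i'$, as is $K$. A product of reciprocals of positive affine functions is log-convex, and hence convex. Thus $b_{ik}'$, $b_{ik}'/K$ and $1/K$ are convex. Their coefficients in (24) are nonnegative by the first two inequalities, so $\Psi/K$ is convex.

At $x_i$ we have $\Psi=0$ and $K=1$, so $\Psi/K$ and $\Psi$ have the same derivative there. Let $A^{(i)}$ be $A$ with row and column $i$ removed, and let a dot denote differentiation along $\xi$. Equations (2) and (10) give $(\dot b_iA^{(i)})_j=-\xi_jb_{ij}$ and $A^{(i)}\rho_{-i}=w$. Therefore

$$\dot\Psi=-\sum_j\xi_jb_{ij}\rho_j+S\Big(1-m_iu_i-u_i\sum_kx_{ki}b_{ik}\Big)=-\sum_j\xi_jF_{ij}\ge0,$$

where the last step is stationarity. Convexity gives $\Psi\ge0$ wherever $K>0$, and continuity extends this to all strategies. This proves (23). ∎

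**Proof of Theorem 1.** Remark 1 and Lemma 3 give the characterization. For existence, let $\Omega$ be the polytope of profiles with $X\le3M/4$. On $\Omega$ we have $E\ge1/4$, so $F$ is smooth. Let $\Pi$ be the Euclidean projection onto $\Omega$. By Brouwer's theorem, the map

$$x\mapsto\Pi(x+F(x)) \tag{25}$$

has a fixed point $x$. Equivalently, $\langle F(x),x'-x\rangle\le0$ for all $x'\in\Omega$. Linear programming duality gives multipliers $\lambda_i\ge0$ for the budgets and $\lambda_0\ge0$ for the constraint on $X$, such that $F_{ij}\le\lambda_i+\lambda_0$ with equality when $x_{ij}>0$. So $x$ is admissible, and Theorem 2 gives $X\le M/2$. By complementary slackness, $\lambda_0=0$, and $\lambda_i=0$ whenever $h_i>0$. Thus $x$ is stationary and is a PNE. ∎

Conversely, every PNE is stationary and lies in $\Omega$. The PNEs are therefore exactly the fixed points of (25).

## Appendix D. Proof of Theorem 3

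Let $\varepsilon=\max_im_i$ be sufficiently small, and fix a PNE. All implied constants below are absolute. Take the numbers $\beta_i$ from stationarity, and call a pair $(i,j)$ with $i\ne j$ *tight* if $b_{ij}\rho_j=\beta_i$. Equivalently, $F_{ij}=\max\{0,\max_{l\ne i}F_{il}\}$. Let $U_j=\{i:(i,j)\text{ is tight}\}$.

**Lemma 4.** All pools satisfy $D_j\le4\varepsilon$ and $0<\sigma_j\le8\varepsilon$, and tight pairs $(i,j)$ satisfy $\sigma_j\le2D_i$. Moreover, for every $l$,

$$\sum_{i\ne l}a_{il}=O(\varepsilon),\qquad\sum_{k\in U_l}\sum_{i\ne k,l}a_{ik}^2=O(\varepsilon),\qquad\sum_{k\in U_l}a_{lk}^2=O(\varepsilon). \tag{26}$$

**Proof.** Theorem 2 gives $E\ge1/2$ and $\sum_jD_j\le3/2$. Since $\sum_jm_j\sigma_j=X$, it also gives $\rho_\star\ge1/2$. For a tight pair, $\sigma_j\le1-\beta_i\le\theta_i\le2D_i$.

By (11), $D_\star\le2\varepsilon$, so the targets of $\star$ have dilution at most $4\varepsilon$. All other targets have $\rho_j\ge1/4$ by Proposition 1(2). By (8), an unattacked pool has dilution zero or at most the largest dilution among its targets. Thus every pool has $\rho_j\ge1/4$. This gives $D_j\le4\varepsilon$, and then $\sigma_j\le8\varepsilon$.

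If $\sigma_j=0$, then $y_j=0$, so $\beta_i\ge b_{ij}\rho_j=1$ for $i\ne j$. But attackers have $\beta_i<1$, and passive pools have $\beta_i=1-\theta_i<1$. So $\sigma_j>0$.

For $l\neq i$, equation (2) is equivalent to

$$D_la_{il}=\sum_ka_{ik}x_{kl}. \tag{27}$$

By (11), $y_l/D_l\le\sigma_l$. So the sums $C_l=\sum_{i\ne l}a_{il}$ satisfy $C_l\le8\varepsilon(1+\max_kC_k)$, which proves the first bound in (26).

For $i\ne k,l$, Proposition 1(1) gives $a_{ik}\le\sigma_l$ if $i$ is an attacker, and $a_{ik}=0$ otherwise. Also $|U_l|\sigma_l\le2\sum_kD_k\le3$. The second sum in (26) is therefore at most $3\max_kC_k$.

Finally, (27) gives $y_k\ge D_ka_{lk}$ for $k\ne l$. Hence

$$D_l\sigma_l\ge\frac{\sigma_l}{G_{ll}}=\sum_ka_{lk}y_k\ge\frac{\sigma_l}2\sum_{k\in U_l}a_{lk}^2,$$

which proves the third bound. ∎

**Lemma 5.** Let $\xi\ne0$ be a matrix supported on tight pairs, and let a dot denote differentiation along $\xi$. Then $\sum_{i\ne j}\xi_{ij}\dot F_{ij}<0$.

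**Proof.** Define

$$\|v\|^2=\sum_j\frac{v_j^2}{D_j},\qquad\eta_j=\sum_i\xi_{ij},\qquad N^2=\|\eta\|^2+\sum_i\|\xi_i\|^2,$$

where $\xi_i$ is the $i$-th row of $\xi$. Note that $\sum_j|v_j|\le2\|v\|$.

By Cauchy–Schwarz, the squared spectral norm of $D^{-1/2}xD^{-1/2}$ is at most

$$\max_i\frac{m_i}{D_i}\cdot\max_j\frac{y_j}{D_j}\le8\varepsilon.$$

The Neumann series therefore shows that

$$Az=v\quad\Longrightarrow\quad\|Dz-v\|=O(\sqrt\varepsilon)\|v\|. \tag{28}$$

The same holds for $A^\top$ and for principal submatrices. We now estimate the derivatives appearing in

$$-\dot F_{ij}=b_{ij}\dot\sigma_j+\rho_j\dot a_{ij}-\dot\theta_i.$$

*The derivative of $\sigma$.* We have $(A\dot\sigma)_j=\rho_j\eta_j+\sum_k\xi_{jk}\sigma_k$. By tightness, the last sum has magnitude at most $4D_j\|\xi_j\|$. So (28) gives

$$\|D\dot\sigma-\eta\|^2=O(\varepsilon)N^2. \tag{29}$$

*The derivative of $a$.* We have $\dot a_{ii}=0$, and differentiating (27) gives

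$$(\dot a_iA^{(i)})_l=\xi_{il}+\sum_{k\in U_l\setminus\{i\}}a_{ik}\xi_{kl}-a_{il}\eta_l\qquad(l\ne i).$$

Fix $l$. By Cauchy–Schwarz and the first two bounds in (26), the squares of the last two terms, summed over $i\neq l$, total $O(\varepsilon)(\eta_l^2+\sum_k\xi_{kl}^2)$. Dividing by $D_l$, summing over $l$, and applying (28), we obtain

$$\sum_i\|D\dot a_i-\xi_i\|^2=O(\varepsilon)N^2. \tag{30}$$

*The derivative of $\theta$.* From $\theta_i=u_i(D_i-\sum_kx_{ki}a_{ik})$,

$$\dot\theta_i=\frac{\dot u_i}{G_{ii}}+u_i\Big(\eta_i-\sum_{k\in U_i}\xi_{ki}a_{ik}-\sum_kx_{ki}\dot a_{ik}\Big).$$

Here $u_i\le2$, $1/G_{ii}\le D_i$, and $|\dot u_i|=O(|\dot\sigma_i|+\|\eta\|)$. The third bound in (26) controls the first sum. The square of the second sum is at most $y_i\sum_kx_{ki}\dot a_{ik}^2\le D_i\|D\dot a_i\|^2$. Hence

$$\dot\theta_i^2=O\Big(D_i^2\dot\sigma_i^2+D_i^2\|\eta\|^2+\eta_i^2+\varepsilon\sum_k\xi_{ki}^2+D_i\|D\dot a_i\|^2\Big).$$

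Summing over $i$ and using $D_i\le4\varepsilon$, (29) and (30) gives

$$\sum_i\dot\theta_i^2=O(\varepsilon)N^2. \tag{31}$$

By (26), the vector $(\sum_ib_{ij}\xi_{ij})_j$ is within $O(\varepsilon)N$ of $\eta$. Since $\rho_j=1-O(\varepsilon)$, estimates (29)–(31) and Cauchy–Schwarz give

$$-\sum_{i\ne j}\xi_{ij}\dot F_{ij}=\|\eta\|^2+\sum_i\|\xi_i\|^2+O(\sqrt\varepsilon)N^2.$$

This is positive when $\varepsilon$ is below an absolute constant. ∎

**Proof of Theorem 3.** We use the fixed-point index for continuous self-maps of a compact convex polytope (Granas and Dugundji, 2003). The index is additive, and it is invariant under homotopies with no fixed point on the relative boundary of the neighborhood considered. The fixed point of a constant map has index 1, and the total index of any self-map is 1.

Let $x^*$ be a PNE. For $\tau\in[0,1]$, set

$$F^\tau(x)=(1-\tau)F(x)+\tau\big(F(x^*)-x+x^*\big).$$

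Each map $x\mapsto\Pi(x+F^\tau(x))$ fixes $x^*$. We claim that, in some neighborhood of $x^*$ independent of $\tau$, it has no other fixed point.

Let $x$ be a fixed point close to $x^*$. The constraint $X\le3M/4$ is slack there, so $x_{ij}>0$ implies $F^\tau_{ij}(x)=\max\{0,\max_{l\neq i}F^\tau_{il}(x)\}$. As $x\to x^*$, we have $F^\tau(x)\to F(x^*)$ uniformly in $\tau$. Hence $x$, like $x^*$, is supported on pairs that are tight at $x^*$. Adding the variational inequalities at $x$ and $x^*$ gives

$$\langle F^\tau(x)-F(x^*),\,x-x^*\rangle\ge0.$$

By Lemma 5 and Taylor expansion, the left side is at most $-c|x-x^*|^2$ near $x^*$, for some $c>0$ independent of $\tau$. So $x=x^*$, proving the claim.

At $\tau=0$ the map is (25), and at $\tau=1$ it is constant. Thus every PNE is an isolated fixed point of (25) with index 1. By compactness there are finitely many, and their indices sum to 1. There is therefore exactly one. ∎
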